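\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pos}{Pos}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\U}{\mathcal{U}}

\title[Marked partitions and well-poised series]{Marked partitions and two
classes of well-poised series with many parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We interpret Andrews' well-poised series $J_{\ell,k,i}$ and its companion for
even moduli, suitably normalized, for any number $\ell$ of free parameters.
They count partitions whose parts carry at most two marks and satisfy frequency
conditions. The case $\ell=2$ is due to Lovejoy and Mallet, who asked what
happens for $\ell=3$. Our interpretations hold for $\ell\le 2i$ in the first
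class and for $\ell\le 2\min(i,k-1)$ in the second. These ranges are best
possible, since outside them the series have negative coefficients. Both
results come from one bijection, and both lead to identities of the
Rogers--Ramanujan type.
\end{abstract}

\maketitle

\section{Statement of Results}

Let $\ba=(a_1,\dots,a_\ell)$ and $1\le i\le k$. The subject of this paper is
the pair of series
\begin{align}
R_{k,i}(\ba;x;q)&=\frac{U}{(xq)_\infty}\sum_{n\ge0}
\frac{(-1)^nx^{kn}q^{kn^2+(k-i)n+\binom{n+1}2}(xq)_n}{(q)_n}
\bigl(\Pi_n-(xq^{2n+1})^i\Pi_{n+1}\bigr),\label{R}\\
\tilde R_{k,i}(\ba;x;q)&=\frac{U}{(xq)_\infty}\sum_{n\ge0}
\frac{(-1)^nx^{(k-1)n}q^{kn^2+(k-i)n}(x^2q^2;q^2)_n}{(q^2;q^2)_n}
\bigl(\Pi_n-(xq^{2n+1})^i\Pi_{n+1}\bigr),\label{Rt}
\end{align}
where $k\ge2$ in \eqref{Rt}, and
\[
U=\frac{\prod_{r}(-a_rxq)_\infty}{\prod_{r<s}(a_ra_sxq)_\infty},\qquad
\Pi_n=\prod_{r=1}^{\ell}\frac{(-a_r;q^{-1})_n}{(-a_rxq)_n}.
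\]
As usual, $(a)_n=(a;q)_n=(1-a)(1-aq)\cdots(1-aq^{n-1})$. In the notation of
Andrews \cite{An1}, the first series is
$J_{\ell,k,i}(-1/a_1,\dots,-1/a_\ell;x;q)/\prod_{r<s}(a_ra_sxq)_\infty$. For
$\ell=2$ the two series are those of Lovejoy and Mallet \cite{LM}.

A \emph{marked partition} is a partition in which each part carries a set of at
most two marks from $\{1,\dots,\ell\}$. Parts with no, one or two marks are
called \emph{plain parts}, \emph{singles} and \emph{doubles}. Two singles may
not have both the same size and the same mark. A part of size $j$ with set of
marks $S$ is written $j_S$ and has weight $xq^j\prod_{r\in S}a_r$. Thus
$U/(xq)_\infty$ is the generating function for all marked partitions.

Let $f_j$ be the number of plain parts of size $j$, let $o_j(t,u)$ be the
number of singles of size $j$ with mark in $(t,u]$, and let $\mathcal O_j$ be
the number of singles of size at most $j$. A \emph{nest} is a set of doubles of
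one size with marks $\{r_1,s_1\},\dots,\{r_n,s_n\}$, where
$r_1<\dots<r_n<s_n<\dots<s_1$. Let $N_j(t,u)$ be the largest number of members
of a nest of doubles of size $j$ with all marks in $(t,u]$. For
$0\le t\le u\le\ell$ we define the \emph{valuation}
\[
v_j(t,u)=A_j(t)+o_j(t,u)+B_j(u),
\]
where
\[
A_j(t)=\begin{cases}f_{j-1},&t=0,\\ N_{j+1}(0,t),&t>0,\end{cases}\qquad
B_j(u)=\begin{cases}N_j(u,\ell),&u<\ell,\\ f_j,&u=\ell.\end{cases}
\]

\begin{theorem}\label{thm1}
If $\ell\le 2i$, then $R_{k,i}(\ba;x;q)$ is the generating function for the
marked partitions such that $(i)$ $v_1(0,u)\le i-1$ for all $u$, and $(ii)$
$v_j(t,u)\le k-1$ for all $j\ge1$ and $t\le u$. If $\ell>2i$, then
$R_{k,i}(\ba;x;q)$ has a negative coefficient.
\end{theorem}

\begin{theorem}\label{thm2}
If $\ell\le 2\min(i,k-1)$, then $\tilde R_{k,i}(\ba;x;q)$ is the generating
function for the marked partitions satisfying $(i)$ and $(ii)$ in which
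$v_j(t,u)=k-1$ implies
\begin{equation}\label{parity}
j(k-1)+A_j(t)\equiv i-1+\mathcal O_{j-1}+o_j(0,t)\pmod 2.
\end{equation}
If $\ell>2\min(i,k-1)$, then $\tilde R_{k,i}(\ba;x;q)$ has a negative
coefficient.
\end{theorem}

For example, when $\ell=3$, condition $(ii)$ bounds the four quantities
\begin{gather*}
f_{j-1}+o_j(0,3)+f_j,\qquad f_{j-1}+\chi(\text{a double of size $j$ occurs}),\\
f_{j-1}+o_j(0,1)+\chi(j_{23}\text{ occurs}),\qquad
\chi((j+1)_{12}\text{ occurs})+o_j(2,3)+f_j .
\end{gather*}

For $\ell=0$ we recover the partitions of Gordon \cite{Go} and Bressoud
\cite{Br1}, and for $\ell=1$ the overpartitions of Corteel, Lovejoy and Mallet
\cite{CLM,CM}. For $\ell=2$, read the parts $j$, $j_1$, $j_2$, $j_{12}$ as
$j\in\lambda$, $\overline j\in\lambda$, $\overline j\in\mu$, $j\in\mu$ in an
overpartition pair $(\lambda,\mu)$. Our theorems then become Theorems 1.1 and
1.2 of \cite{LM}. That paper ends by asking how to pass to three parameters,
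and Theorems \ref{thm1} and \ref{thm2} settle this for the frequency conditions.

Larger $\ell$ occurs in Andrews' general Rogers--Ramanujan theorem \cite{An2}
and in Bressoud's conjecture \cite{Br2}, proved by Kim \cite{Ki} and by He, Ji
and Zhao \cite{HJZ}. Those results concern partitions without doubles,
specialize the $a_r$ to powers of $q$, and assume $k\ge\ell$. Nesting conditions
like ours appear in the work of Baranovi\'c, Primc and Trup\v{c}evi\'c
\cite{BPT} and in the conjectures of Capparelli, Meurman, Primc and Primc
\cite{CMPP}. Yao \cite{Ya} recently proved these conjectures using multisets of
intervals, and Ding \cite{Di} treated their endpoint cases in the same
language. We also use intervals. In their setting any endpoint may be repeated
in a chain, whereas ours has two kinds of endpoints, and our proof is
independent of theirs.

Both theorems follow from a finer one. If $v_j(t,u)=k-1$, call
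\begin{equation}\label{pos}
(j-1)(k-1)+A_j(t)-2\sum_{h<j}f_h-\mathcal O_{j-1}-o_j(0,t)
\end{equation}
a \emph{position} of the marked partition $\pi$. Let $\Pos(\pi)$ be the set of
positions. For a set $E$ of integers, let $F^E_{k,i}$ be the generating function
for the marked partitions satisfying $(i)$, $(ii)$ and $\Pos(\pi)\subseteq E$.

\begin{theorem}\label{thm3}
Let $k\ge2$ and $\ell\le2k-2$. Under $(i)$ and $(ii)$ every position is at least
$k-i$. If $\rho\in E\subseteq\{k-i,k-i+1,\dots\}$, then
\[
F^E_{k,i}(\ba;x;q)-F^{E\setminus\{\rho\}}_{k,i}(\ba;x;q)
=x^{k-1}q^{k-1+\rho}\prod_{r=1}^\ell(1+a_r)\,F^E_{k,i}(\ba/q;xq^2;q).
\]
\end{theorem}

Sections 2 and 3 deduce Theorems \ref{thm1} and \ref{thm2} from Theorem
\ref{thm3}, and Section 4 gives the resulting product identities. Sections 5
and 6 contain a bijective proof of Theorem \ref{thm3}, which does not depend on
Sections 2--4.

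\section{The $R_{k,i}(\ba;x;q)$}

We work with power series in $x$ whose coefficients are polynomials in the $a_r$
over the Laurent series in $q$. Put
\[
(TG)(\ba;x)=\prod_r(1+a_r)\,G(\ba/q;xq^2),\qquad W_i=U-(xq)^i\,TU .
\]
Then $T^nU=U\Pi_n$, so that
\begin{align}
R_{k,i}&=\sum_{n\ge0}\frac{(-1)^nx^{kn}q^{kn^2+(k-i)n+\binom{n+1}2}}
{(q)_n(xq^{n+1})_\infty}\,T^nW_i,\label{RT}\\
\tilde R_{k,i}&=\sum_{n\ge0}\frac{(-1)^nx^{(k-1)n}q^{kn^2+(k-i)n}(-xq)_n}
{(q^2;q^2)_n(xq^{n+1})_\infty}\,T^nW_i.\label{RtT}
\end{align}
We use \eqref{RT} also for $i=k+1$. The next lemma is a form of Bailey's lemma.

\begin{lemma}\label{analytic}
We have $R_{k,k+1}=R_{k,k}$ for $k\ge1$. For $k\ge2$ and $1\le i\le k$,
\begin{equation}\label{bailey}
\sum_{N\ge0}\frac{x^{(k-1)N}q^{(k-1)N^2+(k-i)N}}{(q)_N(c)_N}\,T^NR_{k-1,i}
=\begin{cases}R_{k,i},&c=0,\\ \tilde R_{k,i},&c=-q.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
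With $c_n=(-1)^nx^{kn}q^{(2k+1)\binom{n+1}2}/((q)_n(xq^{n+1})_\infty)$ and
$c_{-1}=0$, we have
\[
R_{k,i}=\sum_{n\ge0}c_n\bigl(q^{-in}T^nU-(xq^{n+1})^iT^{n+1}U\bigr).
\]
In $R_{k,k+1}-R_{k,k}$ the factor of $T^nU$ is therefore
\[
c_nq^{-(k+1)n}(1-q^n)+c_{n-1}(xq^n)^k(1-xq^n)=0.
\]

Now substitute \eqref{RT} into the left side of \eqref{bailey}. The factor of
$T^MW_i$ is
\[
\frac{x^{(k-1)M}q^{(k-1)M^2+(k-i)M}}{(xq^{M+1})_\infty}
\sum_{N=0}^M\frac{(-1)^{M-N}q^{\binom{M-N}2}(xq^{M+1})_N}{(q)_{M-N}(q)_N(c)_N}.
\]
The $q$-Chu--Vandermonde sum \cite[(II.6)]{GR} states that
\[
\sum_{N=0}^M\frac{(q^{-M})_N(y)_Nq^N}{(q)_N(c)_N}
=\frac1{(c)_M}\prod_{h=0}^{M-1}(y-cq^h).
\]
Hence the inner sum equals
$(-1)^Mq^{\binom M2}\prod_{h=0}^{M-1}(xq^{M+1}-cq^h)/((q)_M(c)_M)$. The choices
$c=0$ and $c=-q$ give \eqref{RT} and \eqref{RtT}.
\end{proof}

\emph{Proof of Theorem \ref{thm1}.}
Let $F_{k,i}$ be the generating function for conditions $(i)$ and $(ii)$, and
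put $F_{k,k+1}=F_{k,k}$. Suppose that $k\ge2$ and $\ell\le2k-2$. Then
$F^{\emptyset}_{k,i}=F_{k-1,i}$, and Theorem \ref{thm3} reads
\[
F^{E}_{k,i}=(1-x^{k-1}q^{k-1+\rho}T)^{-1}F^{E\setminus\{\rho\}}_{k,i}.
\]
These operators commute. Iterating for finite $E$ and passing to the limit, we
obtain
\begin{equation}\label{FE}
F^E_{k,i}=\sum_{N\ge0}h_N(q^\rho:\rho\in E)\,x^{(k-1)N}q^{(k-1)N^2}\,T^NF_{k-1,i},
\end{equation}
where $h_N$ is the complete symmetric function. For $E=\{k-i,k-i+1,\dots\}$ we
have $h_N=q^{(k-i)N}/(q)_N$. So $F_{k,i}$ satisfies \eqref{bailey} with $c=0$.

Fix $\ell$, and let $D_k=F_{k,k}-R_{k,k}$ for $k\ge\max(1,\ell/2)$. By
\eqref{FE} and Lemma \ref{analytic}, $D_{k+1}$ is $D_k$ plus terms of higher
order in $x$. Thus all the $D_k$ have the same order in $x$. But $F_{k,k}$ and
$R_{k,k}$ both agree with $U/(xq)_\infty$ modulo $x^k$, so this order is
infinite and $D_k=0$. If $\ell\le2i$, we now have $F_{i,i}=R_{i,i}$, and the
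common recurrence gives $F_{k,i}=R_{k,i}$ for all $k\ge i$.

If $\ell>2i$, consider the coefficient of $x^iq^ia_1\cdots a_{2i+1}$ in
\eqref{R}. The coefficient of $x^i$ in $U/(xq)_\infty$ has degree at most $2i$
in $\ba$, so the term $n=0$ contributes $-1$. The other terms involve $x^i$ only
if $i=k$ and $n=1$, and then with a factor $q^{k+1}$. The coefficient is
therefore $-1$. \qed

\section{The $\tilde R_{k,i}(\ba;x;q)$}

The second class needs no further combinatorics, because its parity condition
only restricts the set of positions.

\emph{Proof of Theorem \ref{thm2}.}
Congruence \eqref{parity} says that the position \eqref{pos} has the parity of
$k-i$. So we take $E=\{k-i,k-i+2,\dots\}$ in \eqref{FE}, for which
$h_N=q^{(k-i)N}/(q^2;q^2)_N$. Since $\ell\le2\min(i,k-1)$, Theorem \ref{thm1}
and the first part of Lemma \ref{analytic} give $F_{k-1,i}=R_{k-1,i}$. Now
\eqref{bailey} with $c=-q$ shows that $F^E_{k,i}=\tilde R_{k,i}$.

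Suppose that $\ell>2\min(i,k-1)$. If $i<k$, the coefficient of
$x^iq^ia_1\cdots a_{2i+1}$ in \eqref{Rt} is $-1$, as before. If $i=k$, then
\[
\tilde R_{k,k}\equiv\frac U{(xq)_\infty}
-\frac{x^{k-1}q^k\prod_r(1+a_r)}{1-q^2}\pmod{x^k},
\]
and the coefficient of $x^{k-1}q^ka_1\cdots a_{2k-1}$ is $-1$. \qed

\section{Corollaries}

Following Bressoud \cite{Br2}, fix integers
$0<\alpha_1<\dots<\alpha_\ell<\eta$ with $\alpha_r+\alpha_{\ell+1-r}=\eta$.
Define the \emph{$\eta$-size} of the part $j_S$ to be
$\eta j-\sum_{r\in S}(\eta-\alpha_r)$. Let $\langle n\rangle$ be the least
positive residue of $n$ modulo $\eta$.

\begin{corollary}\label{cor}
Let $\ell<2i$. Let $B_1(n)$ count the marked partitions of Theorem \ref{thm1}
whose parts have positive $\eta$-sizes with sum $n$. If also $k\ge2$ and
$\ell\le2k-2$, define $B_0(n)$ in the same way from Theorem \ref{thm2}. Then,
with $M=\eta(2k+\delta-\ell)$ and $b=\eta(i-\ell/2)$,
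\[
\sum_{n\ge0}B_\delta(n)q^n=
\frac{(q^b;q^M)_\infty(q^{M-b};q^M)_\infty(q^M;q^M)_\infty
\prod_r(-q^{\alpha_r};q^\eta)_\infty}
{(q^\eta;q^\eta)_\infty\prod_{r<s}(q^{\langle\alpha_r+\alpha_s\rangle};q^\eta)_\infty}.
\]
\end{corollary}

\begin{proof}
The excluded parts are the doubles $1_{rs}$ with $r+s\le\ell+1$. They enter the
conditions only through $B_1(u)$. A nest with marks in $(u,\ell]$ containing one
of them has at most $(r+s-1)/2-u\le\ell/2-u$ members. The corresponding sum
$v_1(t,u)$ is at most $t/2+(u-t)+\ell/2-u=(\ell-t)/2<i$. When $\delta=0$, it can
equal $k-1$ only if $i=k$ and $t=0$, and then \eqref{parity} holds. So these
doubles may be added or removed freely, and omitting them multiplies the
generating function by $\prod_{r<s,\ r+s\le\ell+1}(1-a_ra_sxq)$.

After this multiplication, replace $(x,a_r,q)$ by $(1,q^{\alpha_r-\eta},q^\eta)$.
Pairing $r$ with $\ell+1-r$ shows that $\Pi_n$ becomes $q^{-\eta\ell n^2/2}$.
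The sum in \eqref{R} or \eqref{Rt} becomes
$\sum_{n\in\mathbb Z}(-1)^nq^{M\binom{n+1}2-bn}$, and Jacobi's triple product
identity finishes the proof.
\end{proof}

For $\ell=2$ this is of the same type as \cite[Corollary 4.3]{LM}. Without the
product over $r<s$, the right side is the product in Bressoud's conjecture. That
conjecture assumes $\ell\le i$, while here $\ell$ may be as large as $2i-1$. We
record a case with $\ell>k$.

\begin{corollary}
Take $\ell=3$, $k=i=2$, $\eta=4$ and $\alpha_r=r$. Then $B_1(n)$ is the number
of overpartitions of $n$ whose even parts are non-overlined multiples of $4$.
\end{corollary}

Indeed, the product reduces to
$(-q;q^2)_\infty/((q;q^2)_\infty(q^4;q^4)_\infty)=1+2q+2q^2+4q^3+7q^4+\cdots$.
The seven marked partitions for $n=4$ are $(1)$, $(2_{13})$, $(2_{12},1_1)$,
$(2_{12},1_{23})$, $(1_3,1_{23})$, $(1_2,1_{23},1_{23})$ and
$(1_{23},1_{23},1_{23},1_{23})$.

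\section{Intervals and cuts}

We now prove Theorem \ref{thm3}. Put $m=k-1$. Adjoining unused marks changes
neither the conditions nor the positions. Hence we may assume that $\ell=2m$,
and obtain smaller $\ell$ by setting some $a_r$ equal to $0$.

A \emph{configuration} is a marked partition in which any integer is allowed as
a size. It is \emph{admissible} if $(ii)$ holds for all $j\in\mathbb Z$. Its
positions are given by \eqref{pos}. For marked partitions, the indices $j\le0$
give no new conditions or positions. We write $P+Q$ for the union of multisets.

Call the multiples of $\ell$ \emph{soft points} and the elements of
$\mathbb Z+\frac12$ \emph{hard points}. Consider the intervals $[y,z]$ with soft
or hard endpoints and $0\le z-y\le\ell$, excluding lengths $0$ and $\ell$ when
$y$ is hard. Give $[y,z]$ the size $\lceil y/\ell\rceil+\lceil z/\ell\rceil$,
and let each hard endpoint $w$ give the mark $\lceil w\rceil$ modulo $\ell$.
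This identifies these intervals with the possible parts. The \emph{centres}
(midpoints) of $j$, $j_r$ and $j_{rs}$ are
\[
mj,\qquad m(j-1)+\tfrac r2-\tfrac14,\qquad m(j-2)+\tfrac{r+s-1}2 .
\]
The map $\theta:[y,z]\mapsto[z,y+\ell]$ raises sizes by $1$, keeps marks and
reverses inclusion. It adds $m$ to centres and to positions.

A \emph{chain} is a multiset of parts of a configuration, totally ordered by
inclusion, in which no hard point is used twice. The parts counted by
$v_j(t,u)$ form a chain. Conversely, a chain involves at most two sizes $j$ and
$j+1$. If a member of size $j+1$ has a soft endpoint, then its members of size
$j$ are plain, and the chain is of the form counted by some $v_{j+1}(0,u)$.
Otherwise it is of the form counted by some $v_j(t,u)$. So a configuration is
admissible if and only if it has no chain with $m+1$ members. A chain with $m$
members is called \emph{full}.

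A \emph{vertex} is a pair $V=(j,t)$ with $0\le t\le\ell$, and it lies in
\emph{row} $j$. Order the vertices lexicographically and put
\[
\xi(V)=m(j-1)+\tfrac t2,\qquad
\sigma(V)=2\sum_{h<j}f_h+\mathcal O_{j-1}+o_j(0,t),\qquad\psi=\xi-\sigma.
\]
Along a row $\psi$ moves by $\pm\frac12$. Therefore
\begin{equation}\label{mono}
\text{$\xi-\psi$ is weakly increasing, and $\xi+\psi$ is weakly increasing in
each row.}
\end{equation}

An \emph{entry} at $V$ is a nest, possibly empty, of doubles of size $j+1$ with
marks at most $t$ if $t>0$, and the set of plain parts $j-1$ if $t=0$. An
\emph{exit} at $V$ is a nest of doubles of size $j$ with marks greater than $t$
if $t<\ell$, and the set of plain parts $j$ if $t=\ell$. An entry or exit with
$n$ members has \emph{value}
\[
m(j-1)+n-\sigma(V)\qquad\text{or}\qquad mj-n-\sigma(V),
\]
respectively. Let $e(V)$ be the largest entry value and $g(V)$ the smallest exit
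value at $V$. Then
\[
v_j(t,u)=m+e(j,t)-g(j,u),\qquad g(j,\ell)=e(j+1,0)=:\tau_{j+1}.
\]
Thus admissibility means that $e(V)\le g(V')$ whenever $V\le V'$. The positions
are the common values of an entry and an exit at vertices $V\le V'$ of one row.
Condition $(i)$ says that $g\ge k-i$ in row $1$. It then holds in all later
rows, which proves the first assertion of Theorem \ref{thm3}.

In an admissible configuration a full chain has only one position. Indeed,
within a row, $t$ can move only past marks that carry no single of size $j$. A
full chain counted in both rows $j$ and $j+1$ consists of plain parts $j$ and
doubles of size $j+1$, and it has position $\tau_{j+1}$ in both.

A nest with marks in $(0,t]$ containing the pair $r<s$ has at most
$(s-r+1)/2+\min(r-1,t-s)$ members. It follows that a nest at $V$ containing a
double of centre $\kappa$ has value
\begin{equation}\label{room}
\le\psi(V)-|\kappa-\xi(V)|\ \text{ as an entry},\qquad
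\ge\psi(V)+|\kappa-\xi(V)|\ \text{ as an exit}.
\end{equation}
Also $e(j,t)\le\psi(j,t)$ for $t>0$, and $g(j,t)\ge\psi(j,t)$ for $t<\ell$.

\begin{lemma}\label{stray}
In any configuration, let $V^*=(J,2H)$ with $H\ge1$, and suppose that
$\xi(V^*)=\gamma$ and $\psi(V^*)=\rho\le\tau_{J+1}$. Consider a nest at
$V\ge V^*$ containing a double of centre $\gamma-\delta$, where $\delta\ge0$.
As an entry it has value at most $\rho-\delta$. As an exit it has value at least
$\rho+\delta$, and this value exceeds $e(V')$ whenever $V^*\le V'\le V$, the
vertex $V'$ is in the row of $V$, and $e(V')>\rho$.
\end{lemma}

\begin{proof}
By \eqref{room} and \eqref{mono}, an entry has value at most
$\psi(V)-\xi(V)+\gamma-\delta\le\rho-\delta$, and an exit has value at least
\begin{equation}\label{exitbound}
\psi(V')+\xi(V')-\gamma+\delta
\end{equation}
for each $V'\le V$ in its row. Doubles of size $j$ have centre greater than
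$m(j-2)$, so the exit is in row $J$ or $J+1$. In row $J$, take $V'=V^*$ to get
$\rho+\delta$. In row $J+1$, take $V'=(J+1,0)$. Since
$m-H-f_J\ge\tau_{J+1}-\rho$, we get at least $2\tau_{J+1}-\rho+\delta$. This is
at least $\rho+\delta$, and it exceeds $e(J+1,0)=\tau_{J+1}$ if
$\tau_{J+1}>\rho$. For any other $V'\ge V^*$ with $e(V')>\rho$, we have
$\psi(V')\ge e(V')>\rho$. Then $\xi(V')>\gamma$, and \eqref{exitbound} exceeds
$e(V')$.
\end{proof}

For an integer $\gamma$, let
\[
C_\gamma=\{[\gamma-s,\gamma+s]:s=\tfrac12,\tfrac32,\dots,m-\tfrac12\}.
\]
This is a full chain of doubles, of weight $x^mq^{m+\gamma}a_1\cdots a_\ell$.
Let $\U_\gamma$ be the set of configurations $Q$ such that all centres are at
least $\gamma$ and $Q+C_\gamma$ is admissible. Such a $Q$ has no plain part of
centre $\gamma$, since that part would extend $C_\gamma$.

\begin{lemma}\label{cut}
Let $\pi$ be admissible and let $\rho\in\mathbb Z$. Let $V^*$ be the first vertex
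such that $\psi(V^*)\ge\rho$ and $g(V)\ge\rho$ for all $V\ge V^*$. Put
$\gamma=\xi(V^*)$, and write $\pi=P+Q$, where $P$ consists of the parts of centre
less than $\gamma$. Then $\gamma-\rho$ is the number of soft endpoints in $P$,
and $Q\in\U_\gamma$. For every $\hat Q\in\U_\gamma$, the configuration
$\hat\pi=P+\hat Q$ is admissible and has the same $V^*$ as $\pi$. It also has
the same exits of value less than $\rho$, and
\[
\Pos(\hat\pi)=\bigl(\Pos(\pi)\cap(-\infty,\rho)\bigr)\cup
\bigl(\Pos(\hat Q)-\gamma+\rho\bigr).
\]
\end{lemma}

\begin{proof}
Let $V_1=(J,t_1)$ be the first vertex from which on $g\ge\rho$. Its predecessor
$V_0$ has $g(V_0)<\rho$. If $t_1>0$, then $\psi(V_1)\le g(V_0)+\frac12$. If
$t_1=0$, then $\psi(V_1)\le\tau_J=g(V_0)$. So
$\psi(V_1)<\rho\le g(J,\ell)\le\psi(J,\ell)$. It follows that $V^*=(J,2H)$ for an
integer $H\ge1$, that $\psi(V^*)=\rho$, and that $\psi<\rho$ on $[V_1,V^*)$. In
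particular $\gamma-\rho=\sigma(V^*)$, which counts the soft endpoints in $P$.

Every entry before $V^*$ has value less than $\rho$. Indeed, it is bounded by
$g(V_0)$ if it is at a vertex up to $V_0$ or at $(J,0)$, and by $\psi$
otherwise. Thus $\tau_J<\rho$, which gives $f_{J-1}<H$.

Consider any $\hat Q$ with centres at least $\gamma$ for which
\begin{equation}\label{star}
g(V')\ge\max(\gamma,e(V))\quad\text{whenever $V^*\le V\le V'$ lie in one row,}
\end{equation}
the values being computed in $\hat Q$ alone. Clearly $Q$ has this property. In
$\hat\pi$, call a nest \emph{stray} if it is before $V^*$ and meets $\hat Q$, or
is at or after $V^*$ and meets $P$. The other entries and exits have the values
they have in $\pi$ (before $V^*$), or those in $\hat Q$ lowered by $\gamma-\rho$
(from $V^*$ on).

By Lemma \ref{stray} with $\delta>0$, all exits from $V^*$ on have value at least
$\rho$. Moreover, for an entry and an exit at vertices $V^*\le V\le V'$ of one
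row, the entry has the smaller value if either is stray.

A stray exit at $V<V^*$ has value at least $\psi(V)+\gamma-\xi(V)\ge\rho$. So
$\pi$ and $\hat\pi$ have the same exits of value less than $\rho$, and hence the
same $V^*$.

A stray entry at $V<V^*$ lies in row $J-1$ or $J$, because doubles of size $j+1$
have centre less than $m(j+1)$. Its value is at most $\psi(V')+\xi(V')-\gamma$
for each $V'\ge V$ in its row. For $V'=(J-1,\ell)$ this bound is
$\tau_J+f_{J-1}-H<\tau_J=g(V')<\rho$. For any other $V'<V^*$ it is less than
$\psi(V')\le g(V')$, and for the predecessor of $V^*$ it is less than $\rho$. So
a stray entry before $V^*$ has value less than $\rho$, and less than every exit
between it and $V^*$ in its row.

Consequently, take an entry and an exit at vertices $V\le V'$ of one row, the
entry having value at least that of the exit. Then neither is stray, and either
both are before $V^*$, with values less than $\rho$, or both are at or after
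$V^*$. Hence $\hat\pi$ is admissible. Its positions below $\rho$ are those of
$\pi$, and its other positions are the shifted positions of $\hat Q$ at vertices
from $V^*$ on. The special case $\pi=\emptyset$, $\rho=\gamma$ shows that
$\hat Q$ is admissible and has no further positions.

It remains to see that \eqref{star} is equivalent to $\hat Q\in\U_\gamma$. The
chain $C_\gamma$ provides an entry of value $\gamma$ at $V^*$, so the
admissibility of $\hat Q+C_\gamma$ implies \eqref{star}. Conversely, if $\hat Q$
satisfies \eqref{star}, then so does $\hat Q+C_\gamma$, by Lemma \ref{stray} with
$\delta=0$. It is then admissible by the special case above.
\end{proof}

\begin{lemma}\label{facts}
Let $Q\in\U_\gamma$. Then $\Pos(Q+C_\gamma)=\Pos(Q)\cup\{\gamma\}$. If
$\gamma\in\Pos(Q)$ and $\xi(J,2H)=\gamma$, where $0\le H\le m$, then
$o_J(2H,u)+B_J(u)=m-H$ for some $u\ge2H$.
\end{lemma}

\begin{proof}
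By the last proof, all positions of $Q$ and $Q+C_\gamma$ arise at or after the
first vertex with $\xi=\gamma$, and there $g\ge\gamma$. By Lemma \ref{stray} with
$\delta=0$, a full chain meeting $C_\gamma$ has position $\gamma$. This is the
first claim.

The second claim says that $g(J,u)=\gamma$ for some $u\ge2H$. Some exit in the
above range has value $\gamma$ and belongs to a full chain. If it is in row $J$,
we are done. If it is in a later row, then $g(J,\ell)=\gamma$. If it is in row
$J-1$, then $H=0$ and the chain is $C_\gamma$, so $B_J(0)=m$.
\end{proof}

\section{Moving the soft points}

We now let the soft points move. A configuration has \emph{phase}
$d\in\mathbb Z$ if its soft points are $d+\ell\mathbb Z$. Chains, admissibility
and positions are carried over from phase $0$ by translation, which adds $d$ to
every position. By means of $\theta^2$, this is consistent when $\ell$ divides
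$d$.

We describe a passage from phase $d$ to phase $d-1$. It is modelled on the change
of order between an even and an odd letter in the hook tableaux of Berele and
Regev \cite{BR}, known as an odd reflection, but we need no facts about tableaux.

For $p\in d+\ell\mathbb Z$, call $\{p-1,p-\frac12,p\}$ the \emph{window} at $p$.
Collapse each window to its midpoint. Among the parts with an endpoint in a
window, those that collapse to the same interval form a \emph{cell}. Order the
cells by the centres of their collapsed intervals. A cell is a \emph{block} if
both of its endpoints are in windows, and is \emph{ordinary} otherwise. In either
phase, a cell contains at most one single. Its other members are copies of one
double (ordinary cell) or of one plain part (block).

Record each endpoint lying in a window by $0$ if it is soft and by $1$ if it is
hard. The letters of a nonempty cell are arranged as follows, where $*$ is
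either letter:
\[
\begin{array}{c|cc}
&\text{ordinary cell}&\text{block}\\\hline
\text{phase }d&1\cdots1\,*&0\cdots0\,*\\
\text{phase }d-1&*\,1\cdots1&*\,0\cdots0
\end{array}
\]
The first half of a block's letters stands for its right endpoints if it
collapses to a point, and for its left endpoints otherwise. Concatenating the
cells gives the \emph{word} of the configuration.

Let $Q$ have phase $d$ and word $w$. The \emph{exchange} sends $Q$ to
$(Q',\varepsilon)$. Here $Q'$ has phase $d-1$, the same parts outside the cells
and the same number of parts in each cell, and its word $w'$ and the letter
$\varepsilon$ are determined by
\[
w'\varepsilon=1\,w .
\]
By the table, this is a bijection onto the pairs $(Q',\varepsilon)$ for which
$w'\varepsilon$ begins with $1$. It commutes with $\theta$ and with translations.

\begin{lemma}\label{exchange}
Let $K$ be an interval which contains every window that it meets. The longest
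chains inside $K$ have the same length in $Q$ and in $Q'$. In particular $Q$ is
admissible if and only if $Q'$ is, and then $\Pos(Q)=\Pos(Q')$.
\end{lemma}

\begin{proof}
Take a chain of $Q$ or $Q'$ that meets a cell. No part is longer than $\ell$, so
its members in cells all have their left endpoint in one window, or all have
their right endpoint in one window. Applying $\theta$ if necessary, assume that
the left endpoints are in the window at $p$. The other members form an inner nest
$I_1$ and an outer nest $I_2$, which the exchange does not alter.

Consider a run of consecutive nonempty cells lying between $I_1$ and $I_2$, with
left endpoints in this window. Let these left endpoints be the letters numbered
$\mu$ to $\nu$. Read from the inside out, a chain in the run has left endpoints
$0\cdots0*$ in $Q$ and $*0\cdots0$ in $Q'$. By the table, the longest such chain
has
\[
\lambda=1+\#\{\text{zeros in }w_\mu\cdots w_{\nu-1}\}
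=1+\#\{\text{zeros in }w'_{\mu+1}\cdots w'_\nu\}
\]
members in both configurations. Taking the run from the first to the last cell
used by the given chain proves the claim about $K$.

Now let $Q$ be admissible. A full chain has $2m$ endpoints, and its hard endpoints
are distinct modulo $\ell$, so it meets a cell. Take the run to be maximal. Then
$|I_1|+\lambda+|I_2|=m$. Let $Z$ be the number of zeros in $w_1\cdots w_{\mu-1}$,
and let $j$ be the row whose singles have left endpoint $p$ in $Q$ and $p-1$ in
$Q'$.

In $Q$, a full chain built from $I_1$, $I_2$ and the run has $I_1$ as its entry in
row $j$, or has position $\tau_j$ if $I_1$ is empty. In both cases its position is
$p+|I_1|-Z$. In $Q'$, such a chain has $I_2$ as its exit in row $j$, or has
position $\tau_{j+1}$ if $I_2$ is empty. In both cases its position is
\[
p-1+m-|I_2|-\#\{\text{zeros in }w'_1\cdots w'_\nu\}
=p-1+|I_1|+\lambda-(Z+\lambda-1).
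\]
The two positions are equal.
\end{proof}

Translate so that $\gamma=0$, and put $C=C_0$. Let $\U(d)$ be the set of
configurations $Q$ of phase $d$ with centres at least $0$ such that $Q+C$ is
admissible.

\begin{lemma}\label{sea}
If the exchange sends $Q$ to $(Q',\varepsilon)$, then $Q\in\U(d)$ if and only if
$Q'\in\U(d-1)$.
\end{lemma}

\begin{proof}
Exactly one member of $C$ lies in a cell, namely the ordinary cell $K_0$ of centre
$0$. Earlier cells can contain only parts of negative centre or plain parts of
centre $0$. Under either hypothesis they are therefore empty. Later cells contain
only parts of nonnegative centre. So does $K_0$ in $Q$, and also in $Q'$ because
$w'\varepsilon$ begins with $1$. The words of $Q+C$ and $Q'+C$ are $1w$ and $1w'$.
Hence the exchange sends $Q+C$ to $(Q'+C,\varepsilon)$, and Lemma \ref{exchange}
applies.
\end{proof}

Let $C^n$ consist of the $n$ innermost members of $C$. In the next lemma $Q_d$
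denotes the configuration reached in phase $d$.

\begin{lemma}\label{inner}
Let $0\le n\le m$.
\begin{itemize}
\item[(a)] If $Q_n\in\U(n)$ has a chain of $n$ members inside $[-n,n]$, then after
$2n$ exchanges $Q_{-n}$ contains $C^n$.
\item[(b)] If $Q_{-n}\in\U(-n)$ contains $C^n$, then $2n$ exchanges can be undone,
for any prescribed letters $\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction, the case $n=0$ being empty. No member of $\U(d)$ has a chain of
$n$ members inside $[-n+1,n-1]$, since $m-n+1$ members of $C$ would extend it.
Also, a part with right endpoint at most $n-1$ lies in $[-n+1,n-1]$, as its centre
is nonnegative. Thus
\begin{equation}\label{outermost}
\begin{gathered}
\text{in a chain of $n$ members inside $(-n,n)$, the outermost member}\\
\text{has right endpoint $n-\tfrac12$, and the others lie in $[-n+1,n-1]$.}
\end{gathered}
\end{equation}
By Lemma \ref{exchange}, the existence of such a chain is preserved between the
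phases $n-1$ and $-n+1$.

(a) The given chain lies in $(-n,n]$. By Lemma \ref{exchange}, $Q_{n-1}$ has a
chain of $n$ members inside $(-n,n)$. By \eqref{outermost} and induction,
$Q_{-n+1}$ contains $C^{n-1}$. It too has a chain of $n$ members inside $(-n,n)$.
The inner $n-1$ of these have no soft endpoint, because a part of nonnegative
centre with left endpoint $-n+1$ would have to reach $n-1$. So they use all the
hard points of $[-n+1,n-1]$. The outermost member is then $[y,n-\frac12]$ with
$y=-n+\frac12$ or $y=-n+1$. Hence $K_0$ is the first nonempty cell in the last
exchange. It receives the letter $1$, and so contains $[-n+\frac12,n-\frac12]$ in
$Q_{-n}$. This exchange does not affect $C^{n-1}$.

(b) In $Q_{-n}$ the cell $K_0$ is nonempty, and it has no single, since that single
would have negative centre. So the word begins with $1$, and one exchange can be
undone. The result contains $C^{n-1}$. By Lemma \ref{exchange} applied to
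$[-n,n)$, it has a chain of $n$ members inside $(-n,n)$. By induction we can undo
$2n-2$ more exchanges, and we reach $Q_{n-1}$, which again has such a chain. Let
$X=[y,n-\frac12]$ be its outermost member.

We must show that the word of $Q_{n-1}$ begins with $1$. The first nonempty cell
lies between $K_0$ and the cell of $X$. If it is a block, then $X$ is its single,
and the first letter is $1$. If it is ordinary and begins with $0$, then it
contains a single $[y',n-1]$ with $y'\le y$. Replacing $X$ by this single gives a
chain that contradicts \eqref{outermost}.
\end{proof}

\begin{proposition}\label{bij}
For every $d$, performing $\ell$ exchanges gives a bijection from the set of
$Q\in\U(d)$ with $0\in\Pos(Q)$ onto the set of tuples
\[
(Q^\circ+C,\varepsilon_1,\dots,\varepsilon_\ell),\qquad
Q^\circ\in\U(d-\ell),\quad\varepsilon_h\in\{0,1\}.
\]
Moreover, $\Pos(Q)=\Pos(Q^\circ)\cup\{0\}$.
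\end{proposition}

\begin{proof}
The map $\bar\theta:[y,z]\mapsto[z-m,y+m]$ changes the phase by $m$, preserves
centres and positions, and commutes with the exchange. It maps $C$ to itself in
reverse order. We may therefore assume that $d=n$ with $0\le n\le m$.

Suppose that $0\in\Pos(Q)$. Apply Lemma \ref{facts} in the row whose singles have
right endpoint $n$, where $H=m-n$. It gives a chain of $n$ members inside $[-n,n]$.
By Lemma \ref{inner}(a), the first $2n$ exchanges produce $C^n$. The phase is now
$-n$, and $0$ is still a position. Applying the same argument to the image under
$\bar\theta$, which has phase $m-n$, we see that the remaining $2(m-n)$ exchanges
produce the $m-n$ outermost members of $C$. They do not affect $C^n$. So the result
is $Q^\circ+C$, and $Q^\circ\in\U(d-\ell)$ by Lemma \ref{sea}.

Conversely, let $Q^\circ\in\U(d-\ell)$. Then $Q^\circ+C\in\U(d-\ell)$, since
repeating a double lengthens no chain. By Lemma \ref{inner}(b) and $\bar\theta$, we
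can undo $2(m-n)$ exchanges with any letters, without affecting $C^n$. By Lemma
\ref{inner}(b) we can undo the other $2n$. The result $Q$ lies in $\U(d)$, and
$\Pos(Q)=\Pos(Q^\circ+C)=\Pos(Q^\circ)\cup\{0\}$ by Lemmas \ref{exchange} and
\ref{facts}.
\end{proof}

\emph{Proof of Theorem \ref{thm3}.}
Return to phase $0$, and write $\omega$ for the weight and $s(P)$ for the number of
soft endpoints in $P$. Sort the partitions counted by $F^E_{k,i}$ according to the
pair $(V^*,P)$ of Lemma \ref{cut}. Here $\gamma=\rho+s(P)\ge0$, so members of
$\U_\gamma$ have only parts of positive size. Condition $(i)$ can fail only at an
exit of value less than $k-i\le\rho$. By Lemma \ref{cut}, the class of $(V^*,P)$ is
therefore
\[
\{P+Q:\ Q\in\U_\gamma,\ \Pos(Q)\subseteq E+s(P)\}.
\]
The members of this class not counted by $F^{E\setminus\{\rho\}}_{k,i}$ are those
with $\gamma\in\Pos(Q)$. By Proposition \ref{bij}, translated by $\gamma$, they
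correspond to arbitrary members $P+Q^\circ$ of the same class together with $\ell$
arbitrary letters.

It remains to compare weights. During the $\ell$ exchanges, the soft point $\ell n$
moves to $\ell(n-1)$, passing the hard points $y$ with $\lceil y/\ell\rceil=n$, one
for each mark. Let this soft point contribute $n$ to sizes throughout. Then no
exchange alters the number of parts or the total size. At the end, the total size
so computed exceeds the true size of $Q^\circ+C_\gamma$ by $s(Q^\circ)$. The exchange
for the mark $r$ adds one occurrence of $r$ if its letter $\varepsilon$ is $0$, and
none if it is $1$. Summing over the letters gives the total weight
\[
\omega(P)\,\omega(Q^\circ)\,q^{s(Q^\circ)}\,\omega(C_\gamma)\prod_r(1+a_r^{-1})
=x^mq^{m+\rho}\prod_r(1+a_r)\;\omega(P+Q^\circ)\,q^{s(P+Q^\circ)}.
\]
Finally, the substitution $(\ba,x)\mapsto(\ba/q,xq^2)$ multiplies the weight of a
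part by $q$ to the number of its soft endpoints. Summing over $Q^\circ$ and over
the classes proves the theorem. \qed

\section{Concluding Remarks}

Two questions remain. First, Lovejoy and Mallet also interpret their series at
$x=1$ by successive ranks, Durfee dissections and lattice paths \cite[Theorems 1.3
and 1.4]{LM}. We have not extended those interpretations to $\ell\ge3$. For
$\ell=0$, inserting a full chain at a given position is closely related to the
particle motion used by Warnaar \cite{Wa}, so Theorem \ref{thm3} may help in
finding the right paths.

Second, the negative coefficients in Theorems \ref{thm1} and \ref{thm2} refer to
the normalizing factor $1/\prod_{r<s}(a_ra_sxq)_\infty$, which restricts to that of
\cite{LM} for each pair of parameters. One could instead allow doubles only for
the pairs $\{r,s\}$ forming the edges of a graph, and keep only their factors. The
complete graph is treated here, and the empty graph is the setting of Bressoud's
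conjecture. It would be interesting to have frequency conditions, and the exact
range of positivity, for every graph.

\begin{thebibliography}{99}

\bibitem{An1} G.~E. Andrews, On $q$-difference equations for certain well-poised
basic hypergeometric series, Quart. J. Math. 19 (1968), 433--447.

\bibitem{An2} G.~E. Andrews, On the general Rogers--Ramanujan theorem, Mem. Amer.
Math. Soc. 152 (1974).

\bibitem{BPT} I. Baranovi\'c, M. Primc and G. Trup\v{c}evi\'c, Bases of
Feigin--Stoyanovsky's type subspaces for $C_\ell^{(1)}$, arXiv:1603.04594.

\bibitem{BR} A. Berele and A. Regev, Hook Young diagrams with applications to
combinatorics and to representations of Lie superalgebras, Adv. Math. 64 (1987),
118--175.

\bibitem{Br1} D.~M. Bressoud, A generalization of the Rogers--Ramanujan identities
for all moduli, J. Combin. Theory Ser. A 27 (1979), 64--68.

\bibitem{Br2} D.~M. Bressoud, Analytic and combinatorial generalizations of the
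Rogers--Ramanujan identities, Mem. Amer. Math. Soc. 227 (1980).

\bibitem{CMPP} S. Capparelli, A. Meurman, A. Primc and M. Primc, New partition
identities from $C_\ell^{(1)}$-modules, Glas. Mat. 57 (2022), 161--184.

\bibitem{CLM} S. Corteel, J. Lovejoy and O. Mallet, An extension to overpartitions
of the Rogers--Ramanujan identities for even moduli, J. Number Theory 128 (2008),
1602--1621.

\bibitem{CM} S. Corteel and O. Mallet, Overpartitions, lattice paths, and
Rogers--Ramanujan identities, J. Combin. Theory Ser. A 114 (2007), 1407--1437.

\bibitem{Di} X. Ding, Hall--Littlewood functions for CMPP partitions,
arXiv:2612.04804.

\bibitem{GR} G. Gasper and M. Rahman, Basic Hypergeometric Series, 2nd ed.,
Cambridge University Press, 2004.

\bibitem{Go} B. Gordon, A combinatorial generalization of the Rogers--Ramanujan
identities, Amer. J. Math. 83 (1961), 393--399.

\bibitem{HJZ} T.~Y. He, K.~Q. Ji and A.~X.~H. Zhao, Overpartitions and Bressoud's
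conjecture, I, Adv. Math. (2022), arXiv:1910.08224; II, European J. Combin. (2024).

\bibitem{Ki} S. Kim, Bressoud's conjecture, Adv. Math. 325 (2018), 770--813.

\bibitem{LM} J. Lovejoy and O. Mallet, Overpartition pairs and two classes of basic
hypergeometric series, Adv. Math. 217 (2008), 386--418, arXiv:0709.1565.

\bibitem{Wa} S.~O. Warnaar, The Andrews--Gordon identities and $q$-multinomial
coefficients, Comm. Math. Phys. 184 (1997), 203--232.

\bibitem{Ya} O.~X.~M. Yao, Proofs of eight conjectures of CMPP and KRTW on coloured
partitions, arXiv:2612.01028.

\end{thebibliography}

\end{document}
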